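\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ran}{ran}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sc Norm-resolvent homogenisation of the Maxwell system on periodic singular structures: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the full Maxwell system, with bounded measurable permittivity and permeability, on the $\ep$-contraction of an arbitrary periodic Borel measure in $\R^3$. We determine when its resolvent, with the static part removed, is close in the operator norm to that of a constant-coefficient Maxwell system with order-zero correctors. This happens if and only if the homogenised matrix is positive definite and the quasiperiodic curl has closed range for each quasimomentum. The error is then $O(\ep)$, and this order is sharp. No uniformity in the quasimomentum is assumed. We obtain it by continuing the kernel of the curl, using scalar potentials of bounded variation. For structures made of plates the ranges are always closed, and the shape of the cavities decides whether the limit is a Maxwell system, is an acoustic system, or has no long-wave description.
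\end{abstract}

\section{Introduction}

Operator-norm estimates in periodic homogenisation rest on the principle that a finely periodic medium responds, to leading order, only to long waves. For the Maxwell system with the Lebesgue measure, this principle was turned into $O(\ep)$ estimates by Birman and Suslina \cite{BS} for constant permeability, and by Suslina \cite{Sus08} in general. Cherednichenko and D'Onofrio \cite{CD1} asked whether it survives for an arbitrary periodic Borel measure $\mu$, for instance one carried by a network of plates. Here we determine the measures for which it leads to an effective Maxwell system.

The main result of \cite{CD1} (Theorems 5.2 and 5.4 there) is an $O(\ep)$ estimate for non-magnetic media without currents. Its effective equation contains an $\ep$-dependent pseudodifferential operator. Its hypothesis is the inequality
\begin{equation}\label{CDP}
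\biggl\|u-\int_Qu\,d\mu\biggr\|_{L^2(Q,d\mu)}\le C_{\rm P}\bigl\|\curl(e_\kappa u)\bigr\|_{L^2(Q,d\mu)}\qquad\text{whenever }\divv(e_\kappa u)=0,
\end{equation}
with one constant for all $\kappa\in Q':=[-\pi,\pi)^3$, where $Q=[0,1)^3$ and $e_\kappa(y)=\exp(\ii\kappa\cdot y)$. The proof also uses the invertibility of the homogenised matrix $A^{\rm hom}$. The sequel \cite{CD2} treats the full system under \eqref{CDP}, for $C^1$ coefficients subject to a bound $\|A^{-1}\nabla A\|<1$. We know of no other operator-norm estimates for the Maxwell system with a singular measure. These hypotheses are very restrictive: we show in Remark \ref{compare} that \eqref{CDP} and the invertibility of $A^{\rm hom}$ together force $\mu$ to be the Lebesgue measure.

For the Lebesgue measure the theory has been extended to bounded domains \cite{Sus18} and to time-dependent problems \cite{DS}. Abstract approaches have been developed in \cite{CW,CKS,DGJ}. In \cite{CW}, which covers first-order systems, a spectral gap uniform in the quasimomentum is a hypothesis. The influence of topology on the effective Maxwell system for perfectly conducting microstructures was studied, without rates, by Schweizer and Urban \cite{SU}.

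We now describe the problem. Let $\mu$ be a $Q$-periodic Borel measure with $\mu(Q)=1$, and put $\mu^\ep(B)=\ep^3\mu(\ep^{-1}B)$. The permittivity $\eta=A^{-1}$ and the permeability $\nu$ are periodic $\mu$-measurable Hermitian matrices, bounded and uniformly positive definite. Writing $\eta^\ep=\eta(\cdot/\ep)$ and so on, we study the system
\begin{equation}\label{system}
\curl E^\ep+\nu^\ep H^\ep=\nu^\ep f,\qquad -\curl H^\ep+\eta^\ep E^\ep=\eta^\ep g,\qquad f,g\in L^2(\R^3,d\mu^\ep),
\end{equation}
whose meaning is given in Section \ref{sec_floquet}. For $g=0$ the field $u^\ep=H^\ep$ solves
\begin{equation}\label{second}
\curl(A^\ep\curl u^\ep)+\nu^\ep u^\ep=\nu^\ep f,
\end{equation}
which for $\nu=I$ is the equation of \cite{CD1}. The component of the data in the kernel of the Maxwell operator is reproduced unchanged by the solution. We call it the \emph{static part} and remove it throughout. The homogenised matrix is defined by
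\begin{equation}\label{Ahom}
A^{\rm hom}\zeta\cdot\zeta=\inf_{\phi\in[C^\infty_\#]^3}\int_QA(\zeta+\curl\phi)\cdot(\zeta+\curl\phi)\,d\mu,\qquad\zeta\in\C^3.
\end{equation}

Suppose that $A^{\rm hom}>0$ and that, for each fixed $\kappa$, the $\kappa$-quasiperiodic curl has closed range. Both are properties of $\mu$ alone. We prove an order-sharp $O(\ep)$ estimate for \eqref{system}, with an effective Maxwell system whose coefficients are constant and independent of $\ep$ (Theorem \ref{main}). In particular, if $f$ has no static part, then
\begin{equation}\label{est_intro}
\bigl\|u^\ep-\Theta_H(\cdot/\ep)u^\ep_{\rm hom}\bigr\|_{L^2(\R^3,d\mu^\ep)}\le C\ep\|f\|_{L^2(\R^3,d\mu^\ep)},
\end{equation}
where $\Theta_H$ is a periodic matrix and
\begin{equation}\label{hom_intro}
\curl(A^{\rm hom}\curl u^\ep_{\rm hom})+\nu^{\rm hom}u^\ep_{\rm hom}=\Pi_\ep(\nu^\ep f\mu^\ep).
\end{equation}
Here $\Pi_\ep$ restricts the Fourier transform to $\ep^{-1}Q'$. The two conditions are also necessary for the resolvents to converge to a Maxwell model, even without a rate (Theorem \ref{iff}). So no such result holds for all measures, and it can fail even when $\mu$ has a density bounded from below. For the periodic unions of plates that motivated \cite{CD1}, we describe all possible behaviours and obtain an $O(\ep)$ approximation in every case (Theorem \ref{plates}).

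The main new step concerns the kernel of the curl. A curl-free measure $v\mu$ is the gradient of a function $p$ of bounded variation in the \emph{ambient} space. The condition $A^{\rm hom}>0$ provides a substitute $Y$ for the coordinate $x$ among such functions, similar to the harmonic coordinates of \cite{Kozlov}. The map $p\mapsto p\exp(\ii h\cdot Y)$ then carries bounded potentials from quasimomentum $\kappa$ to $\kappa+h$. This gives only a weak continuity of the kernels, but analyticity in $\kappa$ upgrades it to the uniform estimate we need.

Throughout, $a\cdot b$ is the inner product of $\C^k$, linear in $a$, and $C^\infty_\#$ is the set of smooth $Q$-periodic functions. We write $L^2$ for the space $L^2(Q,d\mu;\C^3)$ of periodic fields, and $L^2_\nu$ for the same space with the product $(u,v)_\nu=\int_Q\nu u\cdot v\,d\mu$. The letter $\omega$ denotes a unit vector of $\R^3$.

The paper is arranged as follows. Sections \ref{sec_curl} and \ref{sec_floquet} introduce the operators and their Floquet decomposition. Section \ref{sec_pot} contains the assumptions and the continuation of the kernel. The main results are stated in Section \ref{sec_as}, and their proofs are completed in Sections \ref{sec_proof} and \ref{sec_nec}. Section \ref{sec_plates} deals with plates. Section \ref{sec_further} gives a sufficient condition that involves only $\kappa=0$. Further examples are verified in the Appendix.

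\section{The curl of quasiperiodic functions}\label{sec_curl}

Following \cite{Zhikov,CD1}, let $H^1_{\curl,\kappa}$ be the closure in $L^2\oplus L^2$ of the pairs $(\phi,\overline e_\kappa\curl(e_\kappa\phi))$, $\phi\in[C^\infty_\#]^3$. If $(u,u')\in H^1_{\curl,\kappa}$, then $u'$ is called a $\kappa$-curl of $u$. It need not be unique, so we start from the adjoint operation, which is single-valued.

\begin{defi}
For $\kappa\in\R^3$ and $v,w\in L^2$ we write $S_\kappa v=w$ if
\begin{equation}\label{Sdef}
\int_Qv\cdot\overline e_\kappa\curl(e_\kappa\phi)\,d\mu=\int_Q\nu w\cdot\phi\,d\mu\qquad\forall\phi\in[C^\infty_\#]^3,
\end{equation}
that is, if $\curl(e_\kappa v\mu)=e_\kappa\nu w\mu$ in the sense of distributions on $\R^3$.
\end{defi}

The domain $\mathcal D$ of $S_\kappa$ does not depend on $\kappa$. Let $\mathcal E$ be its closure in $L^2_\eta$. Then $S_\kappa$ is a closed densely defined operator from $\mathcal E$ to $L^2_\nu$, and
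\begin{equation}\label{pencil}
S_\kappa=S_0+B(\kappa),\qquad B(\kappa)v=\ii\nu^{-1}(\kappa\times v),\qquad\|B(\kappa)\|\le C_B|\kappa|.
\end{equation}
Constant test functions in \eqref{Sdef} give
\begin{equation}\label{mean}
\int_Q\nu S_\kappa v\,d\mu=\ii\kappa\times\int_Qv\,d\mu.
\end{equation}
Taking orthogonal complements in \eqref{Sdef}, we see that $(u,u')\in H^1_{\curl,\kappa}$ if and only if $u\in{\rm dom}\,S_\kappa^*$ and $S_\kappa^*u$ is the projection of $Au'$ onto $\mathcal E$. Hence $\|S_\kappa^*u\|^2$ is the minimum of $\int_QAu'\cdot u'\,d\mu$ over the $\kappa$-curls of $u$. For $\nu=I$, the restriction of $\mathcal A_\kappa:=S_\kappa S_\kappa^*$ to solenoidal fields is the operator of \cite{CD1}. We put
\[
N_\kappa=\ker S_\kappa,\qquad K_\kappa=\ker S_\kappa^*.
\]

With a closed densely defined operator $T$ between Hilbert spaces we associate
\[
\mathcal M[T]=\begin{pmatrix}0&-\ii T\\ \ii T^*&0\end{pmatrix},\qquad
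\mathcal R_z[T]=(\mathcal M[T]-z)^{-1}\bigl(I-P_{\ker\mathcal M[T]}\bigr),\quad z\in\C\setminus\R,
\]
where $P_V$ is the orthogonal projection onto $V$. The operator $\mathcal M[T]$ is self-adjoint. The upper left block of $-\ii\mathcal R_\ii[T]$ is $\psi(TT^*)$, where
\[
\psi(\lambda)=(1+\lambda)^{-1}\quad(\lambda>0),\qquad\psi(0)=0.
\]
If $T$ has closed range, its pseudoinverse $T^+$ is the bounded operator that vanishes on $(\ran T)^\perp$ and inverts the restriction of $T$ to $(\ker T)^\perp$.

\begin{lem}\label{pseudo}
If $T_1,T_2$ act between the same spaces and have closed ranges, then
\[
\bigl\|\mathcal R_z[\ep^{-1}T_1]-\mathcal R_z[\ep^{-1}T_2]\bigr\|\le\ep\,\frac{|z|^2}{|{\rm Im}\,z|^2}\,\|T_1^+-T_2^+\|.
\]
\end{lem}
\begin{proof}
The self-adjoint operators $X_j=\ep\mathcal M[T_j]^+$ satisfy $\|X_1-X_2\|=\ep\|T_1^+-T_2^+\|$ and $\mathcal R_z[\ep^{-1}T_j]=X_j(I-zX_j)^{-1}$. The difference in question is therefore $(I-zX_1)^{-1}(X_1-X_2)(I-zX_2)^{-1}$. Finally, $|1-zt|\ge|{\rm Im}\,z|/|z|$ for real $t$.
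\end{proof}

Let $n(\kappa,\lambda)$ be the rank of the spectral projection of $|S_\kappa|=(S_\kappa^*S_\kappa)^{1/2}$ for $(0,\lambda)$, and zero if $\lambda\le0$. The same rank is obtained from $\mathcal A_\kappa^{1/2}$ or from $\mathcal M[S_\kappa]$. The range of $S_\kappa$ is closed if and only if $n(\kappa,\lambda)<\infty$ for some $\lambda>0$. By \eqref{pencil}, continuous compactly supported functions of $\mathcal M[S_\kappa]$ are norm-continuous in $\kappa$. Consequently $n$ is lower semicontinuous in $(\kappa,\lambda)$.

\section{Floquet decomposition}\label{sec_floquet}

For $v,w\in L^2(\R^3,d\mu^\ep)$ we write $S^\ep v=w$ if $\curl(v\mu^\ep)=\nu^\ep w\mu^\ep$. As before, we regard $S^\ep$ as acting from the closure of its domain, with weight $\eta^\ep$, to $L^2(\R^3,d\mu^\ep)$ with weight $\nu^\ep$.

The first equation in \eqref{system} means that $S^\ep E^\ep=f-H^\ep$. The second means that $(H^\ep,\eta^\ep(E^\ep-g))$ lies in the closure of the pairs $(\phi,\curl\phi)$, $\phi\in[C_0^\infty(\R^3)]^3$. Only the projection of $g$ onto $\overline{{\rm dom}\,S^\ep}$ matters, and we replace $g$ by this projection. Then \eqref{system} and \eqref{second} read
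\[
\bigl(I+\ii\mathcal M[S^\ep]\bigr)(H^\ep,E^\ep)=(f,g),\qquad(\mathcal A^\ep+I)u^\ep=f,\quad\mathcal A^\ep:=S^\ep(S^\ep)^*.
\]
Thus $(H^\ep,E^\ep)$ is the static part of $(f,g)$ plus $-\ii\mathcal R_\ii[S^\ep](f,g)$.

The transform
\[
(\mathcal F_\ep u)(y,\kappa)=\Bigl(\frac{\ep}{2\pi}\Bigr)^{3/2}\sum_{l\in\Z^3}u(\ep(y+l))\,\overline e_\kappa(y+l)
\]
is unitary from $L^2(\R^3,d\mu^\ep)$ onto $L^2(Q';L^2)$, by Parseval's identity.

\begin{prop}\label{floquet}
One has $\mathcal F_\ep S^\ep\mathcal F_\ep^{-1}=\int_{Q'}^\oplus\ep^{-1}S_\kappa\,d\kappa$. Hence the fibres of $\mathcal R_z[S^\ep]$ are $\mathcal R_z[\ep^{-1}S_\kappa]$.
\end{prop}
\begin{proof}
For $\phi\in[C_0^\infty(\R^3)]^3$ put
\[
d_\phi(\kappa)=\int_Q\bigl(\ep^{-1}\mathcal F_\ep v\cdot\overline e_\kappa\curl(e_\kappa\mathcal F_\ep\phi)-\nu\mathcal F_\ep w\cdot\mathcal F_\ep\phi\bigr)d\mu.
\]
By unitarity, $S^\ep v=w$ if and only if $\int_{Q'}d_\phi=0$ for all $\phi$. Lattice shifts of $\phi$ multiply $d_\phi$ by the functions $\exp(\ii\kappa\cdot l)$, so the condition says that each $d_\phi$ vanishes almost everywhere. Let $\phi$ run over a countable set that is $C^1$-dense among the fields supported in a large ball. A partition of unity shows that, for each $\kappa$, the fields $\mathcal F_\ep\phi(\cdot,\kappa)$ are then $C^1$-dense in $[C^\infty_\#]^3$. The claim follows from \eqref{Sdef}.
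\end{proof}

Let $\Theta$ be a periodic matrix function that defines an isometry from $\C^k$, with a constant weight, into a weighted $L^2(Q,d\mu)$ space. Put
\[
J_\ep u=\Theta(\cdot/\ep)\Pi_\ep u,\qquad u\in L^2(\R^3,dx;\C^k).
\]
Operators of this kind are standard, see \cite{Sus08,CKS}. Fourier inversion gives $(\mathcal F_\ep J_\ep u)(y,\kappa)=\ep^{-3/2}\Theta(y)\widehat u(\kappa/\ep)$, where $\widehat u$ is the unitary Fourier transform. Therefore $J_\ep$ is a partial isometry. If $\mathcal T$ is a Fourier multiplier with bounded symbol $\tau$, then
\begin{equation}\label{Jfibre}
J_\ep\mathcal TJ_\ep^*\quad\text{has the fibres}\quad\Theta\,\tau(\kappa/\ep)\,\Theta^*.
\end{equation}

\section{Quasiperiodic potentials of bounded variation}\label{sec_pot}

A field $v\in L^2$ belongs to $N_\kappa$ if and only if
\begin{equation}\label{pot}
e_\kappa v\mu=\nabla p
\end{equation}
for a distribution $p$ on $\R^3$. Since its gradient is a measure, $p\in BV_{\rm loc}(\R^3)$. We call $p$ a \emph{potential} of $v$. It is defined almost everywhere for the Lebesgue measure. The $l$-th Fourier coefficient of $v\mu$ is parallel to $\kappa+2\pi l$, which has two consequences. If $\kappa\notin2\pi\Z^3$, there is exactly one $\kappa$-quasiperiodic potential, that is, one with $\overline e_\kappa p$ periodic. If $\kappa=0$, the function $p(x)-(\int_Qv\,d\mu)\cdot x$ is periodic.

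We need one fact about functions of bounded variation. If $p\in BV_{\rm loc}(\R^3;\R^k)$ and $\Phi$ is Lipschitz, then $\Phi(p)\in BV_{\rm loc}$ and
\begin{equation}\label{chain}
|\nabla\Phi(p)|\le{\rm Lip}(\Phi)\,|\nabla p|\qquad\text{as measures.}
\end{equation}
It follows by mollification and the lower semicontinuity of the variation on open sets, see \cite[Section 3.10]{AFP}.

Neither of the following assumptions depends on $\eta$ or $\nu$.

\begin{assumption}\label{assP}
For each $\kappa\in Q'$ the range of $S_\kappa$ is closed. Equivalently, for each $\kappa$ there is a finite $C_\kappa$ such that ${\rm dist}(u,K_\kappa)\le C_\kappa\|u'\|$ for all $(u,u')\in H^1_{\curl,\kappa}$.
\end{assumption}

The same then holds for all $\kappa\in\R^3$, because $S_{\kappa+2\pi l}$ is unitarily equivalent to $S_\kappa$.

\begin{assumption}\label{assY}
There are $r\ge0$ disjoint non-empty connected periodic open sets $U_1,\dots,U_r$, with union $U$ of $\mu$-measure zero, and a map $Y\in BV_{\rm loc}(\R^3;\R^3)$, such that $Y(x)-x$ is periodic and
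\[
|\nabla Y|\le\gamma\mu\quad\text{on }\R^3\setminus U\qquad\text{for some periodic }\gamma\in L^2(Q,d\mu).
\]
\end{assumption}

The principal case is $r=0$, that is, $U=\emptyset$. For $r\ge1$ the sets $U_j$ play the part of infinite perfect conductors.

\begin{prop}\label{nondeg}
Let $\ell_0:N_0\to\C^3$ be the mean, $\ell_0v=\int_Qv\,d\mu$. Then $A^{\rm hom}=\ell_0\ell_0^*$. Moreover, $A^{\rm hom}>0$ if and only if Assumption \ref{assY} holds with $r=0$.
\end{prop}
\begin{proof}
The space $N_0$ is the orthogonal complement in $L^2_\eta$ of the fields $A\curl\phi$. Hence \eqref{Ahom} equals $\|P_{N_0}(A\zeta)\|^2$. Since $(v,A\zeta)_\eta=\ell_0v\cdot\zeta$ for $v\in N_0$, this projection is $\ell_0^*\zeta$. So $A^{\rm hom}>0$ if and only if $\ell_0$ is onto. As $N_0$ is invariant under conjugation, this means that there are real fields $v_k\in N_0$ whose means are the coordinate vectors $\mathbf e_k$. Their potentials are the components of a map $Y$ as required. Conversely, the components of $Y$ define such fields by \eqref{pot}.
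\end{proof}

For $h\in\R^3$ define
\[
G_\kappa(h)=P_{K_\kappa}B(h)\big|_{N_\kappa}:N_\kappa\to K_\kappa.
\]
This is a first-order analogue of the spectral germ of \cite{BS}. When comparing it with $S_{\kappa+h}$, we extend it by zero to $\mathcal E\ominus N_\kappa$. Let $N_\kappa^\omega$ be the closure of the space of weak limits of sequences $v_t\in N_{\kappa+t\omega}$, where $t=1,1/2,1/3,\dots$. For such a sequence $S_\kappa v_t=-tB(\omega)v_t\to0$, and $P_{K_\kappa}B(\omega)v_t=0$. It follows that
\begin{equation}\label{incl}
N_\kappa^\omega\subset\ker G_\kappa(\omega)\subset N_\kappa.
\end{equation}

\begin{prop}[Continuation of the kernel]\label{cont}
Under Assumption \ref{assY} the following hold for every $\omega$.

{\rm(i)} If $\kappa\notin2\pi\Z^3$, then $N_\kappa^\omega=N_\kappa$. In particular, $G_\kappa=0$.

{\rm(ii)} The space $N_0^\omega$ contains each $v\in N_0$ that has a periodic potential vanishing on $U$.

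{\rm(iii)} If $r=0$, then $N_0^\omega$ contains each $v\in N_0$ whose mean is a multiple of $\omega$.
\end{prop}
\begin{proof}
A potential is constant on each $U_j$. If it is $\kappa$-quasiperiodic with $\kappa\notin2\pi\Z^3$, this constant is zero, because $U_j$ is periodic. For (i) and (ii) it is therefore enough to show that $v\in N_\kappa^\omega$ whenever $v\in N_\kappa$ has a $\kappa$-quasiperiodic potential $p$ vanishing on $U$. We repeatedly use the following observation. If a sequence of fields is bounded in $L^2$, their quasimomenta converge, and their potentials converge in $L^1_{\rm loc}$, then the fields converge weakly and \eqref{pot} holds in the limit.

Let $\Phi_k(\zeta)=\zeta\min(1,k/|\zeta|)$, $\zeta\in\C$. This map is $1$-Lipschitz and commutes with rotations. So $\Phi_k(p)$ is bounded, is $\kappa$-quasiperiodic, and vanishes on $U$. By \eqref{chain} it is a potential of a field $v_k\in N_\kappa$ with $|v_k|\le|v|$, and $v_k\rightharpoonup v$ as $k\to\infty$. Since $N_\kappa^\omega$ is weakly closed, we may assume that $|p|\le k$.

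For $0<t\le1$ put
\[
p_t=p\exp(\ii t\omega\cdot Y)=\Phi_k(p)\exp(\ii t\omega\cdot Y).
\]
This function is $(\kappa+t\omega)$-quasiperiodic. It vanishes on the open set $U$, so $|\nabla p_t|(U)=0$. It is a Lipschitz function of $(p,Y)$, uniformly in $t$, so outside $U$ we have $|\nabla p_t|\le C_k(|v|+\gamma)\mu$. Hence $p_t$ is a potential of a field $v_t\in N_{\kappa+t\omega}$, and these fields are bounded in $L^2$. As $p_t\to p$ in $L^1_{\rm loc}$, we get $v_t\rightharpoonup v$. This proves (i) and (ii).

For (iii), let $v^\omega\in N_0$ have the potential $\omega\cdot Y$, so that its mean is $\omega$. The function $p_t=(\ii t)^{-1}\exp(\ii t\omega\cdot Y)$ is $t\omega$-quasiperiodic and satisfies $|\nabla p_t|\le|v^\omega|\mu$. Also $p_t-(\ii t)^{-1}\to\omega\cdot Y$ in $L^1_{\rm loc}$. Thus $v^\omega\in N_0^\omega$. Any $v$ as in (iii) differs from a multiple of $v^\omega$ by a field of mean zero, to which (ii) applies.
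\end{proof}

In Section \ref{sec_plates} and the Appendix we check both assumptions, with $r=0$, for the following measures.

(a) The area measure on any periodic union of plates whose cavities are bounded.

(b) Any $\mu\ge c\,dx$, $c>0$, for which $H^1(Q)$ has traces in $L^2(Q,d\mu)$. This includes a bulk medium reinforced by arbitrary plates.

(c) The Lebesgue measure outside a periodic array of separated bounded Lipschitz holes.

\section{Asymptotic approximation for the resolvent}\label{sec_as}

Suppose that Assumptions \ref{assP} and \ref{assY} hold, and write $G=G_0$. We introduce a surjection $\ell:N_0\to\C^s$, which selects the macroscopic variables, and a symbol $\sigma(\kappa):\C^s\to\C^m$. If $r=0$, we set
\[
s=m=3,\qquad\ell=\ell_0,\qquad\sigma(\kappa)\xi=\kappa\times\xi.
\]
If $r\ge1$, each potential of $v\in N_0$ is constant on the periodic set $U_r$, and hence is periodic. Choose the one that vanishes on $U_r$, and let $\ell v$ be the list of its values on $U_1,\dots,U_{r-1}$. These lists form a space of dimension $s\le r-1$, which we identify with $\C^s$. In this case we set
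\[
m=3s,\qquad\sigma(\kappa)\xi=\kappa\otimes\xi.
\]

\begin{prop}\label{factor}
There is an injective linear map $\beta:\C^m\to K_0$ such that
\[
G(\kappa)=\ii\beta\,\sigma(\kappa)\,\ell.
\]
For every $\omega$ one has $\ker G(\omega)=N_0^\omega$. The rank of $G(\omega)$ is $2$ if $r=0$ and $s$ if $r\ge1$. For $r=0$ Assumption \ref{assP} is not needed, and
\begin{equation}\label{betamean}
\int_Q\nu\,\beta\zeta\,d\mu=\zeta\qquad\forall\zeta\in\C^3.
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{cont} and \eqref{incl},
\begin{equation}\label{sandwich}
\ker\bigl(\sigma(\omega)\ell\bigr)\subset N_0^\omega\subset\ker G(\omega).
\end{equation}
In particular, $G(\kappa)v=\ii b(\kappa,\ell v)$ for a bilinear map $b$.

Let $r=0$. Then $b(\omega,\omega)=0$ by \eqref{sandwich}. So $b$ is antisymmetric, and $b(\kappa,\xi)=\beta(\kappa\times\xi)$ for a linear map $\beta$. Constant fields $c$ lie in $K_0$, whence $(G(\kappa)v,c)_\nu=\ii(\kappa\times\ell v)\cdot c$. This gives \eqref{betamean}, and so $\beta$ is injective.

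Let $r\ge1$, and define $\beta(\kappa\otimes\xi)=b(\kappa,\xi)$. Suppose that $\beta(\sum_k\mathbf e_k\otimes\ell v_k)=0$, and let $p_k$ be the chosen potential of $v_k$. Since $\ran S_0$ is closed, $\sum_k\mathbf e_k\times v_k=\nu S_0y$ for some $y\in\mathcal D$. The periodic measure $y\mu+\sum_kp_k\mathbf e_k\,dx$ is then curl-free. So it equals $\nabla q$, where $q(x)-\zeta\cdot x$ is periodic for some $\zeta\in\C^3$. On $U_j$ the gradient of $q$ is the constant vector $(p_1,p_2,p_3)|_{U_j}$. As $U_j$ is connected and periodic, this vector equals $\zeta$. Taking $j=r$ gives $\zeta=0$, so all $\ell v_k$ vanish. Again $\beta$ is injective.

In both cases the two ends of \eqref{sandwich} therefore coincide, and $G(\omega)$ has the rank of $\sigma(\omega)$.
\end{proof}

Taking adjoints with respect to the standard products of $\C^s$ and $\C^m$, we define
\[
\eta^{\rm hom}=(\ell\ell^*)^{-1},\qquad\nu^{\rm hom}=(\beta^*\beta)^{-1},\qquad\Theta_E=\ell^*\eta^{\rm hom},\qquad\Theta_H=\beta\nu^{\rm hom}.
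\]
These objects come from periodic cell problems. Indeed, $\Theta_E\xi$ is the field $v\in N_0$ of least norm with $\ell v=\xi$, and $\beta\sigma(\kappa)\xi$ is the element of least norm in $\nu^{-1}(\kappa\times\Theta_E\xi)+\ran S_0$.

From now on $\C^s$ and $\C^m$ carry the weights $\eta^{\rm hom}$ and $\nu^{\rm hom}$. Then $\Theta_E$ and $\Theta_H$ are isometries, $\Theta_E^*=\ell$, and
\begin{equation}\label{Gsymbol}
G(\kappa)=\Theta_H\bigl(\ii(\nu^{\rm hom})^{-1}\sigma(\kappa)\bigr)\Theta_E^*.
\end{equation}
The middle factor is the symbol of the constant-coefficient operator
\[
S^{\rm hom}=(\nu^{\rm hom})^{-1}\curl\quad(r=0),\qquad S^{\rm hom}=(\nu^{\rm hom})^{-1}\nabla\quad(r\ge1),
\]
acting from $L^2(\R^3,dx;\C^s)$ to $L^2(\R^3,dx;\C^m)$. For $r=0$, $\mathcal M[S^{\rm hom}]$ is the classical Maxwell operator with permittivity $(A^{\rm hom})^{-1}$ and permeability $\nu^{\rm hom}$. For $r\ge1$ it is a system of $s$ coupled equations of acoustics. If $s=0$, the effective term below is absent.

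On the fibres, our main estimate does not involve $\ep$.

\begin{thm}\label{fibre}
Under Assumptions \ref{assP} and \ref{assY},
\[
C_*:=\sup_{\kappa\in Q'}\bigl\|S_\kappa^+-G(\kappa)^+\bigr\|<\infty.
\]
\end{thm}

The proof is given in Section \ref{sec_proof}. In the whole space it yields the following result.

\begin{thm}\label{main}
Let Assumptions \ref{assP} and \ref{assY} hold, and let $J_\ep$ correspond to $\Theta={\rm diag}(\Theta_H,\Theta_E)$. Then for all $\ep>0$ and $z\in\C\setminus\R$,
\begin{equation}\label{main_est}
\bigl\|\mathcal R_z[S^\ep]-J_\ep\mathcal R_z[S^{\rm hom}]J_\ep^*\bigr\|\le C_*\,\ep\,\frac{|z|^2}{|{\rm Im}\,z|^2}.
\end{equation}
The order is sharp. Unless $\mathcal D=\{0\}$, the left-hand side at $z=\ii$ is at least $\ep(\ep^2+\|S_0^+\|^{-2})^{-1/2}$.
\end{thm}
\begin{proof}
By Proposition \ref{floquet}, \eqref{Jfibre} and \eqref{Gsymbol}, the operator in \eqref{main_est} has the fibres
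\[
\Delta(\kappa)=\mathcal R_z[\ep^{-1}S_\kappa]-\mathcal R_z[\ep^{-1}G(\kappa)].
\]
Lemma \ref{pseudo} and Theorem \ref{fibre} give the upper bound.

For $\chi\in C^\infty_\#$ and $v\in\mathcal D$ we have $\nu S_0(\chi v)=\chi\nu S_0v+\nabla\chi\times v$. So $S_0\ne0$ if $\mathcal D\ne\{0\}$. Let $z=\ii$, and let $P^\perp$ be the projection onto the orthogonal complement of $K_0\oplus N_0$. It annihilates the second term of $\Delta(\kappa)$. For $x\in\ker\mathcal M[S_\kappa]$, \eqref{pencil} gives $\|P^\perp x\|\le C_B|\kappa|\,\|S_0^+\|\,\|x\|$. Hence
\[
P^\perp\Delta(\kappa)\longrightarrow P^\perp\bigl(\ep^{-1}\mathcal M[S_0]-\ii\bigr)^{-1}\qquad\text{in norm as }\kappa\to0.
\]
The norm of the limit is the stated lower bound.
\end{proof}

\begin{cor}\label{cor}
Suppose that $A^{\rm hom}>0$ and Assumption \ref{assP} holds. Then \eqref{est_intro} holds, with $u^\ep_{\rm hom}$ given by \eqref{hom_intro}, for all $\ep>0$ and all $f\perp\ker\mathcal A^\ep$.
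\end{cor}
\begin{proof}
For almost all $\kappa$, the field $f_\kappa=\mathcal F_\ep f(\cdot,\kappa)$ lies in $\ran S_\kappa$. Let $a$ be the symbol of $(\nu^{\rm hom})^{-1}\curl A^{\rm hom}\curl$. The upper left block of \eqref{main_est} shows that $\mathcal F_\ep u^\ep(\cdot,\kappa)$ is within $C_*\ep\|f_\kappa\|$ of
\[
\Theta_H\,\psi(a(\kappa/\ep))\,\Theta_H^*f_\kappa.
\]
By \eqref{mean}, $\int_Q\nu f_\kappa\,d\mu$ is orthogonal to $\kappa$, which spans $\ker a(\kappa)$. So the transform of $\Theta_H(\cdot/\ep)u^\ep_{\rm hom}$ is the same expression with $\Theta_H^*f_\kappa$ replaced by $(\nu^{\rm hom})^{-1}\int_Q\nu f_\kappa\,d\mu$. Since $\|\psi(a(\kappa/\ep))\|\le C\ep/|\kappa|$, it remains to show that
\[
|(f_\kappa,w)_\nu|\le C|\kappa|\,\|f_\kappa\|\,|c|\qquad\text{for }w=c-\Theta_Hc,\quad c\in\C^3.
\]
The field $w$ lies in $K_0$, and it is orthogonal to $\ran\beta$ by \eqref{betamean}. Thus $(B(\kappa)v,w)_\nu=0$ for $v\in N_0$, and
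\[
(f_\kappa,w)_\nu=(S_\kappa S_\kappa^+f_\kappa,w)_\nu=\bigl(B(\kappa)(S_\kappa^+-G(\kappa)^+)f_\kappa,w\bigr)_\nu.
\]
Theorem \ref{fibre} completes the proof.
\end{proof}

We turn to the converse, for which nothing is assumed about $\mu$. A \emph{Maxwell model} consists of positive definite constant $3\times3$ matrices $A^0,\nu^0$ and an isometry $\Theta$ from $\C^3$, with weight $\nu^0$, into $L^2_\nu$, such that $\int_Q\nu\Theta\,d\mu=\nu^0$. The last condition says that the effective magnetic induction is the mean of the actual one. The error of the model is
\[
{\rm err}(\ep)=\bigl\|\psi(\mathcal A^\ep)-J_\ep\psi(\mathcal A^0)J_\ep^*\bigr\|,\qquad\mathcal A^0=(\nu^0)^{-1}\curl A^0\curl.
\]

\begin{thm}\label{iff}
For an arbitrary periodic Borel measure $\mu$ the following are equivalent.

{\rm(a)} $A^{\rm hom}>0$, and $S_\kappa$ has closed range for each $\kappa\in Q'$.

{\rm(b)} There is a Maxwell model with ${\rm err}(\ep)\le C\ep$ for all $\ep>0$.

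{\rm(c)} There is a Maxwell model with $\liminf_{\ep\to0}{\rm err}(\ep)=0$.
\end{thm}

By Proposition \ref{nondeg}, Theorem \ref{main} and \eqref{betamean}, (a) implies (b) with the model $(A^{\rm hom},\nu^{\rm hom},\Theta_H)$. Clearly (b) implies (c). The remaining implication is proved in Section \ref{sec_nec}.

\begin{rmk}\label{compare}
We compare our hypotheses with those of \cite{CD1,CD2}, taking $\nu=I$ and $A^{\rm hom}>0$.

For $v\in N_0$ the measure $\omega\times v\mu$ is divergence-free. Since gradients lie in $K_0$, the fields $\beta\zeta$ are solenoidal. Zero is one of their curls, and their mean is $\zeta$. So \eqref{CDP} with $\kappa=0$ gives $\beta\zeta=\zeta$. Then $\divv(\zeta\mu)=0$ for all $\zeta\in\C^3$, and $\mu$ is the Lebesgue measure. In particular, \eqref{CDP} fails for the union of the planes $x_k\in\Z$, $k=1,2,3$, contrary to \cite[Appendix B]{CD1}. There the tangential part of $\mathbf e_1$ is solenoidal and curl-free, but not constant.

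A natural weakening of \eqref{CDP} is ${\rm dist}(u,\C^3+\mathcal G_\kappa)\le C\|u'\|$ on $H^1_{\curl,\kappa}$, where $\mathcal G_\kappa\subset K_\kappa$ is the closure of the fields $\overline e_\kappa\nabla(e_\kappa\chi)$, $\chi\in C^\infty_\#$. Our results cover it. Indeed, it bounds $S_\kappa^*$ from below on a subspace of finite codimension in $K_\kappa^\perp$, which gives Assumption \ref{assP}. It also gives $K_\kappa\subset\C^3+\mathcal G_\kappa$. For $\kappa\ne0$, a constant field in $K_\kappa$ is parallel to $\kappa$ by \eqref{mean}, and so $K_\kappa=\mathcal G_\kappa$. Thus Corollary \ref{cor} applies to every solenoidal $f$.
\end{rmk}

\section{Proof of Theorem \ref{fibre}: the estimate for pseudoinverses}\label{sec_proof}

The next lemma converts weak continuity of the kernels into a bound in the operator norm.

\begin{lem}\label{local}
Let $S_{\kappa_0}$ have closed range. Suppose that, for every $\omega$, the operator $G_{\kappa_0}(\omega)$ has kernel $N_{\kappa_0}^\omega$ and finite rank $\rho$ independent of $\omega$. Then there are $\delta,t_0,C>0$ such that
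\[
n(\kappa_0+h,\delta)=\rho,\qquad\bigl\|S_{\kappa_0+h}^+-G_{\kappa_0}(h)^+\bigr\|\le C\qquad\text{for }0<|h|<t_0.
\]
\end{lem}
\begin{proof}
In this proof we write $N,K,G$ for $N_{\kappa_0},K_{\kappa_0},G_{\kappa_0}$.

\emph{Step 1: reduction to the kernels.} Choose $\delta$ so that $\mathcal M[S_{\kappa_0}]$ has no non-zero spectrum in $[-2\delta,2\delta]$. Let $P_h$ be the spectral projection of $\mathcal M[S_{\kappa_0+h}]$ for $(-\delta,\delta)$. For small $h$, both $P_h$ and $\mathcal M[S_{\kappa_0+h}]P_h$ are Riesz integrals over the circle of radius $\delta$. By \eqref{pencil} they are real-analytic in $h$. So is the unitary operator
\[
W_h=\bigl(P_hP_0+(I-P_h)(I-P_0)\bigr)\bigl(I-(P_h-P_0)^2\bigr)^{-1/2},
\]
which satisfies $W_0=I$ and $W_hP_0=P_hW_h$, see \cite[Sections I.4.6, I.6.8]{Kato}.

As a function of $\mathcal M[S_{\kappa_0+h}]^2$, the projection $P_h$ is block-diagonal, and so $W_h={\rm diag}(W_h^H,W_h^E)$. Consequently $S_{\kappa_0+h}$ is the orthogonal sum of two operators. One has an inverse of norm at most $1/\delta$. The other maps $W_h^EN$ to $W_h^HK$, and
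\[
S_{\kappa_0+h}W_h^E=W_h^HF(h)\quad\text{on }N,
\]
where $F(h):N\to K$ is bounded and real-analytic, with $F(0)=0$. Applying $P_K$ gives $P_KB(h)W_h^E=P_KW_h^HF(h)$ on $N$. Therefore
\begin{equation}\label{FG}
F(h)=G(h)+O(|h|^2).
\end{equation}

\emph{Step 2: the rank of $F$.} By continuity on the unit sphere, the $\rho$ non-zero singular values of $G(\omega)$ are bounded from below uniformly in $\omega$. Fix $\omega$ and split
\[
N=(N\ominus\ker G(\omega))\oplus\ker G(\omega),\qquad K=\ran G(\omega)\oplus(K\ominus\ran G(\omega)).
\]
Let $F_{ij}(t)$ be the corresponding blocks of the analytic function $t^{-1}F(t\omega)$. By \eqref{FG}, $F_{11}(t)$ is invertible for $|t|<t_0$, with $t_0$ independent of $\omega$. The Schur complement
\[
\Sigma(t)=F_{22}(t)-F_{21}(t)F_{11}(t)^{-1}F_{12}(t)
\]
is analytic on $(-t_0,t_0)$. If $\rho=0$, it is simply $t^{-1}F(t\omega)$.

We claim that $\Sigma\equiv0$. Otherwise $t^{-k}\Sigma(t)\to\Sigma_k\ne0$ in norm as $t\to0$, for some integer $k\ge0$. Let $v_t\in N_{\kappa_0+t\omega}$ converge weakly to $v$. For small $t$, the vector $(W_{t\omega}^E)^*v_t$ lies in $\ker F(t\omega)$. So its component $x_t$ in $\ker G(\omega)$ satisfies $\Sigma(t)x_t=0$. Since $v\in\ker G(\omega)$ and $W_{t\omega}\to I$, we have $x_t\rightharpoonup v$. It follows that $\Sigma_kv=0$. By hypothesis such $v$ are dense in $\ker G(\omega)$, so $\Sigma_k=0$, a contradiction.

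Thus $F(h)$ has rank $\rho$ for $0<|h|<t_0$. In other words $n(\kappa_0+h,\delta)=\rho$, and in particular $S_{\kappa_0+h}$ has closed range. After decreasing $t_0$, \eqref{FG} shows that the non-zero singular values of $F(h)$ are at least $c|h|$. Hence
\begin{equation}\label{Fplus}
\|F(h)^+\|+\|G(h)^+\|\le C/|h|.
\end{equation}

\emph{Step 3: comparison.} By Step 1, $\|S_{\kappa_0+h}^+-W_h^EF(h)^+P_K(W_h^H)^*\|\le1/\delta$. Since $W_h=I+O(|h|)$, by \eqref{Fplus} the unitary factors can be removed at a bounded cost. Finally, Wedin's identity \cite{Wedin}, which is checked by expansion, reads
\[
F^+-G^+=-F^+(F-G)G^++F^+F^{+*}(F-G)^*(I-GG^+)+(I-F^+F)(F-G)^*G^{+*}G^+.
\]
Each term on the right is bounded, by \eqref{FG} and \eqref{Fplus}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{fibre}]
By Proposition \ref{factor}, the lemma applies at $\kappa_0=0$. It gives the required bound in a ball $|\kappa|<t_0$, the point $\kappa=0$ being trivial. By Proposition \ref{cont}(i), the lemma applies with $\rho=0$ at every other point of $\overline{Q'}$. So $\|S_\kappa^+\|$ is locally bounded, and hence bounded, on the compact set $\{\kappa\in\overline{Q'}:|\kappa|\ge t_0\}$. On this set we also have $\|G(\kappa)^+\|\le C/t_0$.
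\end{proof}

\section{Proof of Theorem \ref{iff}: necessity of the conditions}\label{sec_nec}

Closedness of the ranges is needed for any approximation by a matrix symbol, including the pseudodifferential ones of \cite{CD1,CD2}.

\begin{lem}\label{finite_rank}
Suppose that, for some $\ep>0$, $\delta<1$ and $k<\infty$, and for almost all $\kappa\in Q'$, the operator $\psi(\ep^{-2}\mathcal A_\kappa)$ is within $\delta$ of an operator of rank at most $k$. Then Assumption \ref{assP} holds.
\end{lem}
\begin{proof}
Choose $\lambda>0$ with $\psi(\lambda^2/\ep^2)>\delta$. The approximating operator is injective on the spectral subspace of $\mathcal A_\kappa$ for $(0,\lambda^2)$. So $n(\kappa,\lambda)\le k$ for almost all $\kappa\in Q'$. By lower semicontinuity this holds for all $\kappa\in Q'$.
\end{proof}

Now assume (c), and let $a$ be the symbol of $\mathcal A^0$. By Proposition \ref{floquet} and \eqref{Jfibre}, there are $\ep_j\to0$, $\delta_j\to0$ and a set $Q''\subset Q'$ of full measure such that
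\begin{equation}\label{nec}
\bigl\|\psi(\ep_j^{-2}\mathcal A_\kappa)-\Theta\,\psi(a(\kappa/\ep_j))\,\Theta^*\bigr\|\le\delta_j\qquad\forall\kappa\in Q''.
\end{equation}
Lemma \ref{finite_rank} gives Assumption \ref{assP}. By Proposition \ref{nondeg}, it remains to prove that $\Xi:=\ran\ell_0$ equals $\C^3$.

Fix $\omega$, choose $\kappa_j\in Q''$ with $\kappa_j/\ep_j\to\omega$, and put $T_j=\ep_j^{-1}S_{\kappa_j}$. The symbol $a$ has constant rank two away from the origin, so $\psi(a(\cdot))$ is continuous there. Hence \eqref{nec} gives $\psi(T_jT_j^*)\to\Theta\psi(a(\omega))\Theta^*$ in norm. Let $a(\omega)c=\lambda c$ with $\lambda>0$. The fields
\[
v_j=T_j^*(I+T_jT_j^*)^{-2}\Theta c
\]
are bounded, and
\[
T_jv_j=(\psi-\psi^2)(T_jT_j^*)\,\Theta c\longrightarrow\lambda(1+\lambda)^{-2}\Theta c.
\]
Thus $S_0v_j=\ep_jT_jv_j-B(\kappa_j)v_j\to0$, and a subsequence of $v_j$ converges weakly to some $v\in N_0$. Dividing \eqref{mean} by $\ep_j$ and passing to the limit, we obtain
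\[
\lambda(1+\lambda)^{-2}\nu^0c=\ii\omega\times\ell_0v.
\]
There are two independent choices of $c$, so $\omega\times\Xi$ is two-dimensional for every $\omega$. The space $\Xi$ is non-zero and invariant under conjugation, so it contains a real unit vector. Taking this vector as $\omega$ gives $\dim\Xi=3$. \qed

\section{Estimates for structures made of plates}\label{sec_plates}

Let $X$ be the union of the $\Z^3$-translates of finitely many closed non-degenerate triangles, and let $\mu$ be the normalised area measure on $X$. The periodic unions of planes considered in \cite{CD1} are of this kind. The components of $\R^3\setminus X$ are called \emph{cavities}. The \emph{rank} of a cavity $V$ is the rank of its period group
\[
\Lambda(V)=\{l\in\Z^3:V+l=V\}.
\]

Cutting $Q$ by finitely many planes, we obtain a periodic family of open convex polyhedra, called blocks, which avoid $X$ and whose closures cover $\R^3$. Similarly, up to a locally finite union of segments, $X$ is a periodic disjoint union of convex polygons, called faces, each open in $X$ and in its own plane. Modulo translations there are finitely many blocks and faces, and hence finitely many cavities. A cavity of rank zero contains at most one translate of each block. So rank zero is equivalent to boundedness.

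Let $k(\kappa)$ be the number of unbounded cavities $V$, modulo translations, such that $e_\kappa=1$ on $\Lambda(V)$. Let $\Gamma_\kappa$ be the orthogonal projection in $L^2_\eta$ onto the finite-dimensional space $\mathcal C_\kappa$ of fields $v$ that are normal to $X$ and for which $e_\kappa v$ is constant on each face.

\begin{thm}\label{plates}
Assumption \ref{assP} holds for every such $X$. Moreover, the following statements hold.

{\rm(i)} $A^{\rm hom}>0$ if and only if all cavities are bounded. Theorem \ref{main} then holds with a Maxwell limit. If the cavities are also simply connected, \eqref{est_intro} holds for every $f$ with $\divv(\nu^\ep f\mu^\ep)=0$.

{\rm(ii)} Suppose that unbounded cavities exist and all have rank three. Then their number $r$ is finite. After the period is enlarged, Theorem \ref{main} holds with an acoustic limit and $s=r-1$.

{\rm(iii)} For each $\ep>0$ and $\kappa_0\in Q'\setminus\{0\}$, the operator $\psi(\ep^{-2}\mathcal A_\kappa)$ has $k(\kappa_0)$ eigenvalues that tend to $1$ as $\kappa\to\kappa_0$ outside a null set. Hence, if some cavity has rank one or two, $\psi(\mathcal A^\ep)$ has no norm approximation whose fibres tend to zero, as $\ep\to0$, locally uniformly outside a finite set of quasimomenta.

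{\rm(iv)} In all cases, let $L_\kappa v$ be the element of least norm in $\{S_\kappa y:y\in\mathcal D,\ \Gamma_\kappa y=\Gamma_\kappa v\}$. This operator has one unknown per face, and
\[
\bigl\|\mathcal R_z[\ep^{-1}S_\kappa]-\mathcal R_z[\ep^{-1}L_\kappa]\bigr\|\le C\ep\,\frac{|z|^2}{|{\rm Im}\,z|^2}\qquad\forall\kappa\in Q',\ \ep>0,\ z\notin\R.
\]
\end{thm}
\begin{proof}
Let $S_\kappa v=w$. Choose orthonormal coordinates in which a given face lies in the plane $x_3=0$, and use test fields whose supports meet $X$ only in this face. Testing with $x_3\phi$ shows that $v$ is normal, say $e_\kappa v=\alpha\mathbf e_3$. General test fields then give $e_\kappa\nu w=(\partial_2\alpha,-\partial_1\alpha,0)$. So $\alpha\in H^1$ on the face, and Poincar\'e's inequality yields
\begin{equation}\label{face}
\|v-\Gamma_\kappa v\|\le C\|S_\kappa v\|,
\end{equation}
with $C$ independent of $\kappa$. By Rellich's theorem, $S_\kappa^*S_\kappa$ has compact resolvent. This proves Assumption \ref{assP}. Smooth normal fields supported inside the faces belong to $\mathcal D$, so $\mathcal E$ consists of all normal fields.

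Every potential is constant on each cavity. Conversely, the gradient of a function that is constant on each cavity is a locally bounded multiple of $\mu$. For $\kappa\in Q'\setminus\{0\}$ it follows that
\begin{equation}\label{dimN}
\dim N_\kappa=k_0+k(\kappa),
\end{equation}
where $k_0$ is the number of bounded cavities modulo translations.

(i) If all cavities are bounded, let $Y$ equal, on each cavity, the barycentre of that cavity. Then Assumption \ref{assY} holds with $r=0$. If instead $0\ne l\in\Lambda(V)$ for some $V$, then $\ell_0v\cdot l=0$ for all $v\in N_0$, and $A^{\rm hom}$ is degenerate.

Let the cavities be bounded and simply connected. As in Proposition \ref{floquet}, the condition on $f$ gives $\divv(e_\kappa\nu f_\kappa\mu)=0$ for almost all $\kappa$. We must show that $f_\kappa\in\ran S_\kappa$ if $\kappa\ne0$. By the trace theorem, $e_\kappa\nu f_\kappa\mu\in H^{-1}_{\rm loc}(\R^3)$. Fourier series therefore provide a $\kappa$-quasiperiodic field $y\in L^2_{\rm loc}(\R^3,dx)$ with $\curl y=e_\kappa\nu f_\kappa\mu$. In each cavity $y=\nabla p$. Translations permute the cavities freely, so $p$ can be chosen $\kappa$-quasiperiodic. It belongs to $H^1$ of each block. Hence the distribution $y-\nabla p$ on $\R^3$ consists of the square-integrable jumps of $p$ across $X$. It has the form $e_\kappa v\mu$ with $v\in L^2$, and $S_\kappa v=f_\kappa$.

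(ii) A cavity of rank three has finitely many translates, so $r<\infty$. Take as the period lattice a multiple of $\Z^3$ that preserves each of the unbounded cavities $U_1,\dots,U_r$, and rescale. Put $Y(x)=x$ on them, and define $Y$ on the bounded cavities as in (i). Then Assumption \ref{assY} holds. The indicator functions of the $U_j$ are potentials, so $s=r-1$.

(iii) Use $N_{\kappa_0}$ as a trial space in the min-max principle. By \eqref{pencil} and \eqref{dimN}, $|S_\kappa|$ has at least $k_0+k(\kappa_0)$ eigenvalues in $[0,C_B|\kappa-\kappa_0|]$. For almost all $\kappa$ we have $k(\kappa)=0$, and then exactly $k_0$ of them vanish. This gives the first claim. If some cavity has rank one or two, then $k\ge1$ on a line through the origin, which gives the second.

(iv) By \eqref{face}, $N_\kappa\subset\mathcal C_\kappa$, so $\Gamma_\kappa$ commutes with $P_{N_\kappa}$. Since $\mathcal D$ is dense in $\mathcal E$, we have $\Gamma_\kappa\mathcal D=\mathcal C_\kappa$. Hence $T=\Gamma_\kappa S_\kappa^+$ has range $\mathcal C_\kappa\ominus N_\kappa$. So $T^+v$ is the field $w\in\ran S_\kappa$ of least norm with $Tw=(I-P_{N_\kappa})\Gamma_\kappa v$. The solutions of this equation in $\ran S_\kappa$ are exactly the fields $S_\kappa y$ with $\Gamma_\kappa y=\Gamma_\kappa v$: given $w$, take $y=S_\kappa^+w+P_{N_\kappa}v$. Thus $L_\kappa=T^+$ and $L_\kappa^+=T$. By \eqref{face}, $\|S_\kappa^+-L_\kappa^+\|\le C$, and Lemma \ref{pseudo} applies.
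\end{proof}

\begin{rmk}
The union of the planes $x_1\in\frac12\Z$ and $x_2\in\frac12\Z$ belongs to the class (a) of \cite[Section 4]{CD1}. For it, $k(\kappa)=4$ when $\kappa_3=0$. The eigenvectors in (iii) are solenoidal when $\nu=I$, while the approximation in \cite[Theorem 5.2]{CD1} has rank at most three. So the conclusion of that theorem fails for this structure.
\end{rmk}

Cases (ii) and (iii) have physical counterparts: the non-Maxwellian modes of interlocking metallic networks found by Shin, Shen and Fan \cite{SSF}, and the spatial dispersion of wire media \cite{Belov}. The constrained minimisation in (iv) follows the construction of ideal multiscale spaces in \cite{MP}.

\section{Further developments}\label{sec_further}

{\bf 1.} When the periodic cell problem is compact, nothing has to be checked for $\kappa\ne0$.

\begin{prop}\label{compact}
Let Assumption \ref{assY} hold. Suppose that, for some choice of $\eta$ and $\nu$, the space $\mathcal D\cap N_0^\perp$ with the graph norm is compactly embedded in $L^2$. Then Assumption \ref{assP} holds.
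\end{prop}
\begin{proof}
The hypothesis says that $n(0,\lambda)<\infty$ for all $\lambda$. Let $\kappa_0\in\overline{Q'}$ be any point at which the range is closed. Lemma \ref{local} applies there with a rank $\rho(\kappa_0)$, which is zero unless $\kappa_0=0$. We claim that, for small $h$ and all $\lambda$,
\begin{equation}\label{count}
n(\kappa_0+h,\lambda-C_B|h|)\le n(\kappa_0,\lambda)+\rho(\kappa_0).
\end{equation}
We use the notation of the proof of that lemma. Let $V$ be the spectral subspace of $|S_{\kappa_0+h}|$ for $[\delta,\lambda-C_B|h|)$, and let $V_0$ be that of $|S_{\kappa_0}|$ for $(0,\lambda)$. For small $h$, the projection $P_N$ maps $W_h^EN$ bijectively onto $N$. So for each $x\in V$ there is a unique $y\in W_h^EN$, linear in $x$, with $x+y\perp N$. If $x\ne0$, then $\|S_{\kappa_0}(x+y)\|<\lambda\|x+y\|$ by \eqref{pencil}, and so $P_{V_0}(x+y)\ne0$. Hence $\dim V\le\dim V_0$, which proves \eqref{count}.

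Fix $\omega$. Consider those $t\ge0$ with $t\omega\in\overline{Q'}$ for which
\[
n(t\omega,\lambda-C_Bt)\le n(0,\lambda)+\rho(0)\qquad\forall\lambda.
\]
By \eqref{count}, this set contains all small $t$. It is closed by lower semicontinuity. At each of its points the range of $S_{t\omega}$ is closed, so by \eqref{count} it contains a right neighbourhood, in the segment, of each of its positive points. It is therefore the whole segment.
\end{proof}

\noindent{\bf 2.} Theorem \ref{iff} settles the existence of a Maxwell limit for every measure, but two related questions are not answered here. We do not classify the limits of other types when $A^{\rm hom}$ is degenerate and $\mu$ is covered neither by Assumption \ref{assY} nor by Section \ref{sec_plates}. Nor do we decide whether compactness in Proposition \ref{compact} can be weakened to closedness of $\ran S_0$.

\section*{Appendix: Validity of the assumptions for some measures}

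Since the assumptions do not involve the coefficients, we take $\eta=\nu=I$.

\subsection*{A.1\quad Reinforced bulk media}

Suppose that $\mu\ge c\,dx$ with $c>0$, so that $dx=\varrho\mu$ with $\varrho$ bounded. For $y\in L^2(Q,dx)$, the field $v=\varrho y$ lies in $L^2$ and $v\mu=y\,dx$. Taking $y$ constant shows that $A^{\rm hom}>0$.

Suppose also that $\int_Q|\chi|^2d\mu\le C\|\chi\|^2_{H^1(Q)}$ for $\chi\in C^\infty_\#$. Then $w\mu\in H^{-1}_{\rm loc}$ for every $w\in L^2$. Let $\kappa\in Q'$ and $\divv(e_\kappa w\mu)=0$, and let $w$ have mean zero if $\kappa=0$. Fourier series give a periodic $y\in L^2(Q,dx)$ with $\curl(e_\kappa y)=e_\kappa w\mu$. Thus $w=S_\kappa(\varrho y)$. These conditions on $w$ are also necessary for $w\in\ran S_\kappa$, and they define a closed subspace. So Assumption \ref{assP} holds, and \eqref{est_intro} is valid for all solenoidal data.

\subsection*{A.2\quad Perforated media}

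Let $O$ be a bounded Lipschitz domain whose $\Z^3$-translates have disjoint closures, and let $\mu$ be the normalised Lebesgue measure on the complement $\Omega$ of these closures. Choose $\chi\in C_0^\infty(\R^3)$ equal to one near $\overline O$, whose translates have disjoint supports. The map
\[
Y(x)=x-\sum_{l\in\Z^3}\chi(x-l)(x-l)
\]
is smooth and is constant on each hole. So Assumption \ref{assY} holds with $r=0$.

Fields in $\mathcal D\cap N_0^\perp$ have square-integrable curl and zero divergence in $\Omega$, and zero tangential trace on $\partial\Omega$. By Weber's theorem \cite{Weber}, on a bounded Lipschitz domain the space $H_0(\curl)\cap H(\divv)$ is compactly embedded in $L^2$. After localisation by a partition of unity, Proposition \ref{compact} gives Assumption \ref{assP}.

\subsection*{A.3\quad A positive density for which homogenisation in norm fails}

Let $T$ be a solid torus of revolution about the $x_3$-axis, compactly contained in the unit ball. Let $u$ be a smooth field supported in this ball and equal to $(-x_2,x_1,0)/(x_1^2+x_2^2)$ on $T$. Take disjoint balls in $Q$ with centres $x^{(j)}$ and radii $R_j=4^{-j}$, $j\ge2$. Put
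\[
T_j=x^{(j)}+R_jT,\qquad u_j=u\Bigl(\frac{\cdot-x^{(j)}}{R_j}\Bigr),\qquad\mu=c\Bigl(1+\sum_jR_j^{-5/2}\mathbf 1_{T_j}\Bigr)dx\quad\text{on }Q.
\]
This measure is finite, and $A^{\rm hom}>0$ by the first paragraph of A.1.

For $w_j=u_j\mathbf 1_{T_j}$, the measure $w_j\mu$ has a bounded density, is divergence-free and has mean zero. As in A.1, $w_j\in\ran S_0$. Since $\curl u_j=0$ on $T_j$, we have $\|\curl u_j\|\le CR_j^{1/2}$, while $\|w_j\|^2$ is of the exact order $R_j^{1/2}$. If $S_0v=w_j$, then \eqref{Sdef} gives
\[
\|w_j\|^2=\int_Qv\cdot\curl u_j\,d\mu\le CR_j^{1/2}\|v\|.
\]
So $\|v\|\ge c'>0$, although $w_j\to0$. The range of $S_0$ is therefore not closed. By Lemma \ref{finite_rank}, for every $\ep>0$ any approximation of $\psi(\mathcal A^\ep)$ with fibres of bounded finite rank has error at least one.

\end{document}
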